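\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\CT}{\mathcal{C}_T}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}

\title{Exact Filtering of Affine Processes Using Randomized Riccati Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

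\begin{document}

\begin{abstract}
  An affine process is observed through a linear sensor in white noise. Gonon and Teichmann linearized the filter and computed the resulting approximation, for small times, from a generalized Riccati equation. We show that Riccati equations give the filter itself, for every horizon and every continuous observation path: one adds an imaginary Brownian motion to the observation, centres the equation suitably and takes an average. The state space may be any closed convex set, so Wishart processes are included, and a single exponential moment of the jumps suffices. For injective sensors this condition is necessary, and without it the formula holds as a limit. The average can be replaced by a sum of $N$ terms, with universal nodes and weights, at a total variation error of order $N^{-3/2+\varepsilon}$ for the conditional law of the whole path, in every dimension. The exponent $3/2$ is optimal.
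\end{abstract}

\maketitle
\frenchspacing

\noindent\textbf{Key words and phrases: affine process, nonlinear filtering, Riccati equation, cubature, Wishart process.}\\
\textbf{MSC 2020 Classification: 60G35, 62M20, 65D32}

\section{Introduction}

A signal evolves randomly, and only a noisy record of it is available. Stochastic filtering asks for the conditional law of the signal given this record. In the model studied here the signal $X$ takes values in $D\subset\R^d$ and the record is
\begin{equation}\label{eq:Y}
  Y_t=\int_0^t hX_s\dd s+W_t,\quad t\ge0,
\end{equation}
where $h$ is a $p\times d$ matrix and $W$ is a Brownian motion independent of $X$. We take $X$ to be an \emph{affine process} \cite{DFS}, \cite{KM}. Its unconditional characteristic function is then found by solving a generalized Riccati equation, and we ask for a similar description of the conditional one.

For Ornstein--Uhlenbeck signals the Kalman--Bucy filter provides it. For other affine signals there are moment matching approximations \cite{Bates} and optimal linear filters \cite{KR}, and there are exact formulas when a point process is observed instead of \eqref{eq:Y}, see \cite{LS}. Particle filters apply generally, with an error of order $N^{-1/2}$ for each test function \cite{BC}. The closest earlier work is that of Gonon and Teichmann \cite{GT}. They replace the term $\frac12|hx|^2$ in the likelihood by an affine function, which leads to their \emph{linearized filtering functional} (LFF). Their main result \cite[Theorem~3.1]{GT} computes the Fourier coefficients of the LFF from a Riccati equation driven by the observation. It assumes that $D=\R_+^k\times\R^{d-k}$ and that the jumps have exponential moments of all orders, and it provides a solution up to a time $T_0$ that depends on the observation. After $T_0$ the LFF may be infinite \cite[Remark~3.4]{GT}, and before $T_0$ it differs from the true filter.

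The present article removes these restrictions and the linearization error.
\begin{itemize}
\item The \emph{exact} filter is a normalized average of Riccati solutions, for all horizons, all continuous observation paths and all closed convex state spaces, provided the jumps have some exponential moment (Theorem~\ref{thm:exact}).
\item $N$ Riccati solutions give the conditional law of the whole signal path up to $O(N^{-3/2+\varepsilon})$ in total variation, and $3/2$ cannot be increased (Theorem~\ref{thm:rate}).
\item For injective $h$, the moment condition is necessary for the filtering functional to be finite on all continuous paths. For an arbitrary affine process the representation holds as a limit, wherever that functional is finite (Theorem~\ref{thm:moments}).
\end{itemize}

We describe the ideas and their origins. Linearizing along a path $m$ omits the factor $\exp(-\frac12\int|hX-m|^2\dd s)$ from the likelihood. This factor is the mean of $\exp(i\int(hX-m)^\top\dd B)$ over an auxiliary Brownian motion $B$, and the latter exponent is affine in $X$. This is the Hubbard--Stratonovich transformation \cite{Hub}. It is known to produce stochastic Riccati equations for quantum spin systems \cite{RG}, where shifts of the auxiliary field are also used \cite{BGB}. Here we let $\int m\dd s$ follow the observation closely, which keeps the real Riccati equation from exploding. The imaginary forcing is then handled by analytic continuation, in the spirit of Spreij and Veerman \cite{SV}.

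The rate $3/2$ takes more work. On coarse time scales we use a sparse Gauss--Hermite rule and the locality of the Schauder basis, as in \cite{BCDM} and \cite{Chen}. The remaining Schauder functions are replaced by functions with the same sum of squares, an idea from the reweighted path integrals of Predescu and Doll \cite{PD}, \cite{Pre}. The errors on fine scales then become almost martingale differences. Jumps make these errors strongly dependent along nested intervals. We deal with this by an expansion in which essentially only the minimal intervals of each term are charged.

Section~\ref{sec:background} fixes the setting, Section~\ref{sec:results} states the results and Section~\ref{sec:proofs} proves them. Section~\ref{sec:Wishart} writes out the filter for Wishart processes, for which the theory was left open in \cite[Section~6]{GT}.

\subsection{Notation}
Both $\langle u,v\rangle$ and $u^\top v$ denote the bilinear form $\sum_ju_jv_j$. The space of continuous paths $[0,T]\to\R^p$ starting at $0$ is $\CT$. For a semimartingale $Z$ and a continuous deterministic path $b$ we set
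\[
  \int_0^TZ_s^\top\dd b_s:=b_T^\top Z_T-b_0^\top Z_0-\int_0^Tb_s^\top\dd Z_s .
\]
By summation by parts, this is the limit in probability of the Riemann sums. It is a Stieltjes integral if $b$ has finite variation. We write $Z^*=\sup_{t\le T}|Z_t|$. The total variation norm $\|\cdot\|_{\mathrm{TV}}$ of a complex measure is the $L^1$-norm of its density. Positive constants $c,C$ may change from line to line.

\section{Background: Affine signals and the pathwise filter}\label{sec:background}

\subsection{Affine processes}
Let $D\subset\R^d$ be closed and convex, with an interior point $x_0$. Let $(X,(\P_x)_{x\in D})$ be a conservative affine process on $D$ with RCLL paths and filtration $(\F_t)$. Under each $\P_x$ it is a semimartingale with differential characteristics $(\beta(X_-),\alpha(X_-),K(X_-,\mathrm d\xi))$ relative to $\chi(\xi)=\xi\one_{\{|\xi|\le1\}}$, where $\beta$, $\alpha$ and $K$ are affine in the state \cite[Theorem~2.4]{KM}. This property, on the time interval $[0,T]$, is the only one we use. For stochastic calculus we refer to \cite{JS}.

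Put $\mu=K(x_0,\cdot)$. An affine function $f$ that is nonnegative on the ball of radius $\delta$ around $x$ satisfies $|\nabla f|\le f(x)/\delta$. Hence
\begin{equation}\label{eq:K}
  K(x,\cdot)\le C(1+|x|)\mu\ \text{ on } D,\qquad K(x,\cdot)\ge c\mu\ \text{ locally in the interior of } D.
\end{equation}
Our moment condition is
\begin{equation}\label{eq:E}\tag{E}
  \int_{\{|\xi|>1\}}e^{\kappa|\xi|}\mu(\mathrm d\xi)<\infty\quad\text{for some }\kappa>0 .
\end{equation}
Let $\Y$ be the interior of $\{v\in\R^d:\int_{\{|\xi|>1\}}e^{\langle v,\xi\rangle}\mu(\mathrm d\xi)<\infty\}$. Under \eqref{eq:E} it contains the open ball of radius $\kappa$. The identity
\begin{equation}\label{eq:FR}
  F(u)+\langle R(u),x\rangle=\tfrac12\langle u,\alpha(x)u\rangle+\langle\beta(x),u\rangle+\int\big(e^{\langle u,\xi\rangle}-1-\langle u,\chi(\xi)\rangle\big)K(x,\mathrm d\xi),
\end{equation}
for $x\in D$, defines holomorphic functions $F,R$ on $\Y+i\R^d$ that vanish at $0$. We fix a Lipschitz constant $\Lambda>0$ for $R$ on $\{u\in\C^d:|u|\le\kappa/2\}$.

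\subsection{The filtering problem}
For $y\in\CT$, the \emph{pathwise filtering functional} of Clark \cite{Clark} is the measure on RCLL paths $[0,T]\to D$ given by
\begin{equation}\label{eq:sigma}
  \sigma_T^x(G,y)=\E_x\left[G(X)\exp\left(\int_0^T(hX_s)^\top\dd y_s-\frac12\int_0^T|hX_s|^2\dd s\right)\right].
\end{equation}
If its mass is finite, let $\pi_T^x(\cdot,y)=\sigma_T^x(\cdot,y)/\sigma_T^x(1,y)$. Given $X$, the law of $Y$ is a Cameron--Martin shift of Wiener measure, and its density is the exponential in \eqref{eq:sigma}. By Bayes' rule, $\sigma_T^x(1,Y)$ is therefore a.s.\ finite, and $\pi_T^x(\cdot,Y)$ is the conditional law of $X_{[0,T]}$ given $Y_{[0,T]}$. This is the Kallianpur--Striebel formula, see \cite{BC}. The conditional characteristic function of $X_T$ corresponds to $G=e_u$, where $e_u(X):=e^{\langle u,X_T\rangle}$ and $u\in i\R^d$.

\section{The randomized filtering functional}\label{sec:results}

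\subsection{Definition and main results}

\subsubsection{Centring and randomization}
Assume \eqref{eq:E}, and fix $T>0$ and $y\in\CT$. We call $m\in C^1([0,T],\R^p)$ a \emph{centring} of $y$ if
\begin{equation}\label{eq:centring}
  \Big|h^\top\Big(y_t-\int_0^tm_s\dd s\Big)\Big|\le\frac{\kappa}{32}\,e^{-2\Lambda t},\quad 0\le t\le T .
\end{equation}
Centrings always exist: differentiate a smooth uniform approximation of $y$ that starts at $0$. If $y$ is given on $[0,\infty)$, a partition of unity yields one $m$ that is a centring for all $T$. For $b\in\CT$ define
\begin{equation}\label{eq:rho}
  \begin{aligned}
    \rho_T^x(G,y,b)=\E_x\bigg[G(X)\exp\bigg(&\int_0^T(hX_s)^\top\dd y_s-\int_0^T\Big(m_s^\top hX_s-\frac12|m_s|^2\Big)\dd s\\
    &+i\int_0^T(hX_s-m_s)^\top\dd b_s\bigg)\bigg].
  \end{aligned}
\end{equation}
For $b=0$ this is, up to a deterministic factor, the LFF of \cite{GT} with the coefficient $\gamma$ of that paper equal to $h^\top m$. From now on $B$ is a $p$-dimensional Brownian motion on a separate probability space, with expectation $\E^B$.

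\subsubsection{Exact Fourier filtering}

\begin{theorem}\label{thm:exact}
  Assume \eqref{eq:E}. Let $T>0$ and $y\in\CT$ be arbitrary, and let $m$ be a centring of $y$. For every $u\in i\R^d$ and every $b\in\CT$, the Riccati equation
  \begin{equation}\label{eq:riccati}
    \psi_t=u+h^\top\big(y_T-y_t+i(b_T-b_t)\big)+\int_t^T\big(R(\psi_s)-h^\top m_s\big)\dd s
  \end{equation}
  has a unique continuous solution $\psi(u,b)\colon[0,T]\to\Y+i\R^d$. Set
  \[
    \phi(u,b)=\int_0^T\Big(F(\psi_s(u,b))+\frac12|m_s|^2\Big)\dd s-i\int_0^Tm_s^\top\dd b_s .
  \]
  Then, for every $x\in D$,
  \begin{align}
    \rho_T^x(e_u,y,b)&=\exp\big(\phi(u,b)+\langle\psi_0(u,b),x\rangle\big),\label{eq:rhoFormula}\\
    \sigma_T^x(e_u,y)&=\E^B\Big[\exp\big(\phi(u,B)+\langle\psi_0(u,B),x\rangle\big)\Big].\label{eq:exact}
  \end{align}
  The integrand in \eqref{eq:exact} is bounded in modulus by the finite constant $\rho_T^x(1,y,0)$.
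\end{theorem}

\begin{remark}
  Take $h=\mathrm{id}$ and $b=0$. Then $\Psi=\psi+y$ solves the Riccati equation of \cite[Theorem~3.1]{GT} with $\gamma=m$. In this case our proof of \eqref{eq:rhoFormula} only needs $m$ to be continuous, and every continuous $m$ satisfies \eqref{eq:centring} for small $T$. This recovers the small-time result of \cite{GT} under weaker assumptions. A centring on $[0,\infty)$ gives $T_0=\infty$.
\end{remark}

The same representation bounds the errors of the linearized filter and of Monte Carlo averaging, in terms of second moments of the linearized filter.

\begin{proposition}\label{prop:error}
  In the setting of Theorem~\ref{thm:exact}, let $\bar\pi=\rho_T^x(\cdot,y,0)/\rho_T^x(1,y,0)$ and $\bar q=\frac12\int_0^T\bar\pi(|hX_s-m_s|^2)\dd s$. Let $B^1,\dots,B^N$ be independent copies of $B$. Then
  \[
    \|\pi_T^x(\cdot,y)-\bar\pi\|_{\mathrm{TV}}\le2(1-e^{-\bar q}),\qquad
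    \E^B\Big\|\sigma_T^x(\cdot,y)-\frac1N\sum_{j=1}^N\rho_T^x(\cdot,y,B^j)\Big\|_{\mathrm{TV}}\le\frac{e^{\bar q}}{\sqrt N}\,\sigma_T^x(1,y).
  \]
\end{proposition}

\subsubsection{The smoothing distribution and the optimal rate}
Deterministic nodes do better than random ones.

\begin{theorem}\label{thm:rate}
  \leavevmode
  \begin{itemize}
  \item[(i)] Let $T,\varepsilon>0$. For every $N\in\N$ there are weights $c_1,\dots,c_N\in\R$ and nodes $b^1,\dots,b^N\in\CT$, depending only on $N,T,p,\varepsilon$, with the following property. For every affine process satisfying \eqref{eq:E}, all $h$, $x\in D$, $y\in\CT$ and every centring $m$ of $y$, there is a constant $C$ such that
    \begin{equation}\label{eq:rate}
      \Big\|\sigma_T^x(\cdot,y)-\sum_{j=1}^Nc_j\,\rho_T^x(\cdot,y,b^j)\Big\|_{\mathrm{TV}}\le CN^{-3/2+\varepsilon}\quad\text{for all }N.
    \end{equation}
  \item[(ii)] Let $X$ be a real Brownian motion and $h=1$. For all $T,x,y$ there is $c>0$ with the following property. For every $N$, any complex measure whose $\P_x$-density is a measurable function of $N$ integrals $\int_0^Tg^j_s\dd X_s$, $g^j\in L^2([0,T],\C)$, has total variation distance at least $cN^{-3/2}$ from $\sigma_T^x(\cdot,y)$.
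  \end{itemize}
\end{theorem}

Part (ii) applies to every linear combination of $N$ functionals \eqref{eq:rho}, even if the weights, nodes and centrings are tailored to the signal and to $y$. The rate in (i) carries over to $\pi_T^x(\cdot,y)$ after normalization, and hence to the filter, which is its marginal at time $T$.

\subsubsection{The role of the moment condition}
Now drop \eqref{eq:E}. For $r\ge1$ define entire functions $F^r,R^r$ by \eqref{eq:FR}, with $e^{\langle u,\xi\rangle}$ replaced by $e^{\langle u,\xi\rangle}\one_{\{|\xi|\le r\}}$.

\begin{theorem}\label{thm:moments}
  Let $X$ be any conservative affine process on $D$.
  \begin{itemize}
  \item[(i)] If $h$ is injective, then \eqref{eq:E} holds if and only if $\sigma_T^{x_0}(1,y)<\infty$ for all $T>0$ and $y\in\CT$.
  \item[(ii)] Let $h$ be arbitrary and $y\in\CT$. Let $m^r\in C^1$ satisfy \eqref{eq:centring}, with $\kappa=1$ and with $\Lambda$ computed from $R^r$. Then $\psi^r,\phi^r$, defined as in Theorem~\ref{thm:exact} from $F^r,R^r,m^r$, exist for all $u\in i\R^d$ and $b\in\CT$. Whenever $\sigma_T^x(1,y)<\infty$, and so for almost every path of $Y$,
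    \[
      \sigma_T^x(e_u,y)=\lim_{r\to\infty}\E^B\Big[\exp\big(\phi^r(u,B)+\langle\psi^r_0(u,B),x\rangle\big)\Big]\quad\text{uniformly in }u\in i\R^d .
    \]
  \end{itemize}
\end{theorem}

\subsubsection{Discussion}

\begin{remark}
  The centring does not depend on $x$, and the proof gives $\rho_T^x(1,y,0)\le Ce^{\kappa|x|/8}$. Since $\kappa$ may be decreased, \eqref{eq:exact} can be integrated against any initial law that has an exponential moment.
\end{remark}

\begin{remark}
  Theorem~\ref{thm:rate} counts Riccati equations per Fourier coefficient, not arithmetic operations. It is asymptotic in $N$: the constant depends on the model, the horizon and the observation, and the weights are signed and may be large. The lower bound shows that $3/2$ is the best exponent for the law of the path, over the class of affine signals. It does not exclude faster approximation for particular signals or for a single marginal, and we do not decide whether $\varepsilon=0$ is possible.
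\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{Auxiliary results}
Throughout this subsection \eqref{eq:E} holds and $T$ is fixed.

\subsubsection{Riccati equations with continuous forcing}
For $g\in C([0,T],\C^d)$ and $t\in[0,T]$ put
\[
  \|g\|_\Lambda=\sup_{s\le T}e^{2\Lambda s}|g_s|,\qquad \ell_t(g)=\langle g_t,X_0\rangle+\int_0^{T-t}g_{t+s}^\top\dd X_s .
\]
We study the equation
\begin{equation}\label{eq:forced}
  \psi_t=g_t+\int_t^TR(\psi_s)\dd s,\quad 0\le t\le T,
\end{equation}
and the associated transform formula
\begin{equation}\label{eq:transform}
  \E_x\big[e^{\ell_t(g)}\big]=\exp\Big(\int_t^TF(\psi_s)\dd s+\langle\psi_t,x\rangle\Big),\quad 0\le t\le T,\ x\in D .
\end{equation}
As $R$ is locally Lipschitz, \eqref{eq:forced} has at most one continuous solution with values in $\Y+i\R^d$.

\begin{lemma}\label{lem:small}
  \leavevmode
  \begin{itemize}
  \item[(i)] If $\|g\|_\Lambda\le\kappa/4$, then \eqref{eq:forced} has a solution $\psi^g$ with $\|\psi^g\|_\Lambda\le2\|g\|_\Lambda$. If $g$ is also real, then \eqref{eq:transform} holds with ``$\le$''.
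  \item[(ii)] There is $c>0$ with $\E_x[e^{cX^*}]<\infty$ for all $x\in D$.
  \item[(iii)] There is $c>0$ such that \eqref{eq:transform} holds for all complex $g$ with $\|g\|_\Lambda\le c$.
  \end{itemize}
\end{lemma}

\begin{proof}
  (i) We have $e^{2\Lambda t}\int_t^T\Lambda e^{-2\Lambda s}\dd s\le\frac12$ and $R(0)=0$. So the right side of \eqref{eq:forced} is a $\frac12$-contraction of $\{\|\psi\|_\Lambda\le2\|g\|_\Lambda\}$, which gives $\psi^g$. For continuous $v$ with $|v|\le\kappa/2$, It\^o's formula shows that
  \[
    Z_t^v=\exp\Big(\int_0^tv_s^\top\dd X_s-\int_0^t\big(F(v_s)+\langle R(v_s),X_s\rangle\big)\dd s\Big)
  \]
  is a local martingale. The function $\psi^g-g$ is $C^1$ and vanishes at $T$. Integrating it by parts against $X$ gives
  \begin{equation}\label{eq:parts}
    e^{\ell_t(g)}=Z^v_{T-t}\exp\Big(\int_t^TF(\psi^g_s)\dd s+\langle\psi^g_t,X_0\rangle\Big),\qquad v=\psi^g_{t+\cdot}\,.
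  \end{equation}
  For real $g$ the process $Z^v$ is a positive supermartingale, and the inequality follows.

  (ii) For constant $g$ we have $\ell_t(g)=\langle g,X_{T-t}\rangle$. Hence (i) gives $\sup_{t\le T}\E_x[e^{c|X_t|}]<\infty$. By Jensen's inequality $J=\int_0^T(1+|X_s|)\dd s$ has an exponential moment. For real $v$ with $|v|\le\kappa/2$,
  \[
    \sup_{t\le T}\Big|\int_0^tv_s^\top\dd X_s\Big|\le\log(Z^v)^*+\log(Z^{-v})^*+CJ ,
  \]
  and $\P_x(\log(Z^{\pm v})^*>a)\le e^{-a}$ by the maximal inequality. So the left side has an exponential moment. Its order, like that for $J$, does not depend on $x$ or $v$. Constant $v$ yields (ii).

  (iii) If $v$ is complex and $|v|\le\delta\le\kappa/2$, then $|Z_t^v|\le\exp(\int_0^t\Re v_s^\top\dd X_s+C\delta J)$. By the proof of (ii), $(Z^v)^*$ is integrable under every $\P_x$ when $\delta$ is small. Then $Z^v$ is a martingale, and \eqref{eq:parts} gives the claim.
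\end{proof}

The next proposition puts no restriction on the imaginary part of $g$. Time-homogeneous transform formulas of this kind are proved in \cite{SV} and \cite{KM}. The vector $k$ is needed only for Theorem~\ref{thm:moments}.

\begin{proposition}\label{prop:transform}
  Let $g\in C([0,T],\C^d)$ satisfy $\Re g_t=a_t-(T-t)k$, where $\|a\|_\Lambda\le\kappa/16$ and $k\in\R^d$ is such that $\langle k,\cdot\rangle$ is bounded below on $D$. Then \eqref{eq:forced} has a continuous solution with values in $\Y+i\R^d$, and \eqref{eq:transform} holds.
\end{proposition}

\begin{proof}
  \textbf{Step 1: A holomorphic family.} For $\lambda=\lambda_1+i\lambda_2$ let $g^\lambda=\lambda\Im g-\lambda^2\Re g$, so that $g^0=0$ and $g^i=g$. Then
  \[
    \Re g_t^\lambda=a_t^\lambda-\lambda_2^2(T-t)k,\qquad a^\lambda:=\lambda_2^2a+\lambda_1\Im g-\lambda_1^2\Re g .
  \]
  Choose an open rectangle $S\supset[0,i]$ on which $\|a^\lambda\|_\Lambda\le\kappa/8$. The variable $\ell_t((T-\cdot)k)=\int_0^{T-t}\langle k,X_s\rangle\dd s$ is bounded below, so
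  \begin{equation}\label{eq:domination}
    \big|e^{\ell_t(g^\lambda)}\big|\le Ce^{\ell_t(a^\lambda)}
  \end{equation}
  with $C$ independent of $t,\lambda,x$. By Lemma~\ref{lem:small}(i) for $2a^\lambda$, the variables $e^{\ell_t(g^\lambda)}$ are bounded in $L^2(\P_x)$. They are also continuous in probability in $(t,\lambda)$. Thus $G_t(x,\lambda):=\E_x[e^{\ell_t(g^\lambda)}]$ is continuous on $[0,T]\times S$ for each $x$, and holomorphic in $\lambda$ by Morera's theorem. For $\lambda$ in a disc around $0$ it is given by \eqref{eq:transform} with $\psi^\lambda:=\psi^{g^\lambda}$. On that disc $\psi^\lambda$ is holomorphic in $\lambda$, being a uniform limit of Picard iterates.

  \textbf{Step 2: Extension of $\psi^\lambda$ to $S$.} The function $f_{t,x}=G_t(x,\cdot)/G_t(x_0,\cdot)$ is meromorphic on $S$ and equals $\exp\langle\psi_t^\lambda,x-x_0\rangle$ near $0$. By convexity of $D$ and the identity theorem,
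  \[
    f_{t,x}=\big(f_{t,x_0+(x-x_0)/n}\big)^n\quad\text{for all }n\in\N .
  \]
  The order of a zero or pole of $f_{t,x}$ would be divisible by every $n$, so there is none. Given $(t_0,\lambda_0)$, take a small circle around $\lambda_0$ on which $G_{t_0}(x_0,\cdot)\neq0$. As $t\to t_0$, we have $f_{t,x}\to f_{t_0,x}$ uniformly on the circle, and hence inside it by the maximum principle. So $f_{t,x}(\lambda)$ is continuous and nonzero on $[0,T]\times S$. It therefore has a continuous logarithm that vanishes at $\lambda=0$. Letting $x-x_0$ run through small multiples of the basis vectors, we extend $\psi_t^\lambda$ to a continuous function on $[0,T]\times S$, holomorphic in $\lambda$. By the identity theorem,
  \begin{equation}\label{eq:factor}
    G_t(x,\lambda)=G_t(x_0,\lambda)\exp\langle\psi_t^\lambda,x-x_0\rangle,\quad x\in D,\ \lambda\in S .
  \end{equation}

  \textbf{Step 3: The extension stays in $\Y+i\R^d$.} Let $\mathcal V$ be the closed cone of all $v\in\R^d$ with $\langle v,\xi\rangle\le0$ for $\mu$-a.e.\ $\xi$. It contains every $v$ for which $\langle v,\cdot\rangle$ is bounded above on $D$. Indeed, otherwise $\mu(\langle v,\xi\rangle>2\delta)>0$ for some $\delta>0$. Start $X$ at an interior point $x$ with $\langle v,x\rangle>\sup_D\langle v,\cdot\rangle-\delta$. By \eqref{eq:K}, it then jumps out of $D$ with positive probability, which is impossible.

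  Now suppose $G_t(x_0,\lambda)\ne0$. By \eqref{eq:domination}, \eqref{eq:factor} and Lemma~\ref{lem:small}(i), the function $\langle\Re\psi_t^\lambda-\psi_t^{a^\lambda},\cdot\rangle$ is bounded above on $D$. Thus $\Re\psi_t^\lambda\in\{|v|\le\kappa/2\}+\mathcal V$. This set is closed, so the inclusion also holds at the isolated zeros of $G_t(x_0,\cdot)$. By \eqref{eq:E}, the set is contained in $\Y$.

  Consequently both sides of \eqref{eq:forced} and \eqref{eq:transform}, written for $(g^\lambda,\psi^\lambda)$, are holomorphic on $S$. They agree near $0$, and hence at $\lambda=i$.
\end{proof}

\subsubsection{A dyadic decomposition of the linearization error}
Fix $x\in D$, $h$ and $m\in C^1([0,T],\R^p)$. Write $\|\cdot\|_q$ for the norm of $L^q(\P_x)$, and put
\begin{equation}\label{eq:HQ}
  H=hX-m,\qquad Q=\frac12\int_0^T|H_s|^2\dd s .
\end{equation}
For $b\in\CT$ we have $\int_0^TH^\top\dd b=\ell_0(h^\top(b_T-b))-\int_0^Tm^\top\dd b$. So Lemma~\ref{lem:small} gives $c_0>0$ with
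\begin{equation}\label{eq:Hmoments}
  \E_x\big[e^{c_0H^*}\big]<\infty,\qquad \sup_{b\in\CT,\ \|b\|_\infty\le c_0}\E_x\Big[\exp\int_0^TH_s^\top\dd b_s\Big]<\infty .
\end{equation}
An expression $\sum_{j=1}^Nc_j\exp(i\int_0^TH^\top\dd b^j)$ with $c_j\in\R$ and $b^j\in\CT$ is called a \emph{trigonometric sum of length $N$}. Lengths add under sums and multiply under products. Our aim is to approximate $e^{-Q}$ by short trigonometric sums.

Let $\I_l$ be the set of the $2^l$ dyadic subintervals of $[0,T]$ of length $T2^{-l}$. For a dyadic interval $I=[t_0,t_1]$ with left and right halves $I',I''$, define
\[
  \mathsf s_I(t)=|I|^{-1/2}\min(t-t_0,t_1-t),\qquad \mathsf r_I(t)=|I|^{-1/2}\sqrt{(t-t_0)(t_1-t)},\qquad t\in I,
\]
and extend both functions by $0$. Each has maximum $|I|^{1/2}/2$ and total variation $|I|^{1/2}$. A direct computation gives
\begin{equation}\label{eq:squares}
  \mathsf r_I^2=\mathsf s_I^2+\mathsf r_{I'}^2+\mathsf r_{I''}^2 .
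\end{equation}
Let $\mathsf s_\emptyset(t)=t/\sqrt T$. For scalar $f$ write $\eta(f)=\int_0^TH\dd f\in\R^p$, and set
\begin{align*}
  Q_l&=\frac12\Big(|\eta(\mathsf s_\emptyset)|^2+\sum_{l'<l}\sum_{I\in\I_{l'}}|\eta(\mathsf s_I)|^2+\sum_{I\in\I_l}|\eta(\mathsf r_I)|^2\Big),\\
  q_I&=\frac12\Big(|\eta(\mathsf s_I)|^2+|\eta(\mathsf r_{I'})|^2+|\eta(\mathsf r_{I''})|^2-|\eta(\mathsf r_I)|^2\Big).
\end{align*}
Then, pathwise,
\begin{equation}\label{eq:telescope}
  Q_{l+1}-Q_l=\sum_{I\in\I_l}q_I,\qquad |q_I|\le2|I|(H^*)^2,\qquad Q_l\to Q .
\end{equation}
For the limit, apply Parseval's identity to the Haar basis, which consists of the derivatives of $\mathsf s_\emptyset$ and the $\mathsf s_I$. The last sum in $Q_l$ is at most $\sum_{I\in\I_l}|I|(\operatorname{osc}_IH)^2$, and this tends to $0$ for RCLL paths.

Fix $\varepsilon\in(0,1)$. Choose $M\in\N$ and $\gamma\in(0,1/8]$ such that
\begin{equation}\label{eq:Mgamma}
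  3/2-\varepsilon<M\gamma<(M+1)\gamma<3/2 .
\end{equation}
The construction depends on a large integer $L$. Let $A=L\log^2L$, and define integers $l_0,l_1$ by
\[
  L\le2^{l_0}<2L,\qquad L^{5/2}\le2^{l_1}<2L^{5/2}.
\]
Constants below do not depend on $L$, and the terms $o(L)$ depend only on $p,M,\gamma$.

\subsubsection{Coarse scales}

\begin{lemma}\label{lem:coarse}
  For large $L$ there is an absolutely convergent expansion $e^{-Q_{l_1}}=\sum_{n\ge0}P_n$ into trigonometric sums with $\|P_n\|_4\le C2^{-\gamma n}$. The length and the modulus of $P_n$ are both at most $2^{n/M+o(L)}$.
\end{lemma}

\begin{proof}
  Let $\mathsf g_n(v)$ be the $n$-point Gauss--Hermite approximation of $e^{-v^2/2}=\E[e^{ivZ}]$, where $Z$ is standard normal. It is real, with $|\mathsf g_n|\le1$ and $\mathsf g_1=1$. The error formula for Gaussian quadrature gives
  \[
    |\mathsf g_n(v)-e^{-v^2/2}|\le\min\Big(2,\frac{n!}{(2n)!}v^{2n}\Big)\le\min\Big(2,\Big(\frac{ev^2}{n}\Big)^n\Big)\le Cn^{-6}(v^2+v^{12}).
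  \]
  Put $\Delta_0=1$ and $\Delta_n=\mathsf g_{n+1}-\mathsf g_n$ for $n\ge1$. Then $\Delta_n$ has at most $2n+1$ frequencies, and
  \begin{equation}\label{eq:GH}
    e^{-v^2/2}=\sum_{n\ge0}\Delta_n(v),\qquad\sum_{n\ge1}n^4|\Delta_n(v)|\le C(v^2+v^{12}).
  \end{equation}

  Write $Q_{l_1}=\frac12\sum_k\eta_k^2$, where the $\eta_k=\int_0^TH^\top\dd b_k$ are the coordinates of the vectors $\eta(\cdot)$ that occur in $Q_{l_1}$. Let $l(k)\le l_1$ be the level of the corresponding interval, with level $0$ for $\mathsf s_\emptyset$. At most $2p2^l$ indices have level $l$. For a multi-index $\nu=(\nu_k)$ set
  \[
    \Delta_\nu=\prod_k\Delta_{\nu_k}(\eta_k),\qquad\omega_\nu=\prod_{k:\,\nu_k>0}2^{15l(k)/16}\nu_k^4 .
  \]
  Let $P_n$ be the sum of all $\Delta_\nu$ with $2^{\gamma n}\le\omega_\nu<2^{\gamma(n+1)}$. By \eqref{eq:GH}, $\sum_nP_n=e^{-Q_{l_1}}$.

  \textbf{Length.} The length and the modulus of $\Delta_\nu$ are at most $\prod_k(2\nu_k+1)$. Since $\sum_{n\ge1}(2n+1)n^{-8/3}<\infty$,
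  \[
    \sum_\nu\omega_\nu^{-2/3}\prod_k(2\nu_k+1)\le\prod_k\big(1+C2^{-5l(k)/8}\big)\le\exp\big(C2^{3l_1/8}\big)\le\exp\big(CL^{15/16}\big).
  \]
  So the length and the modulus of $P_n$ are at most $2^{2\gamma(n+1)/3+o(L)}$, and $2\gamma/3<1/M$ by \eqref{eq:Mgamma}.

  \textbf{Size.} By \eqref{eq:GH},
  \[
    2^{\gamma n}|P_n|\le\sum_\nu\omega_\nu|\Delta_\nu|\le\prod_k\big(1+C(v_k^2+v_k^{12})\big),\qquad v_k:=2^{15l(k)/32}\eta_k .
  \]
  Choose $C_1$ such that $(1+C(v^2+v^{12}))^8\le\cosh(C_1v)$ for all real $v$. Split the product as $\Pi'\Pi''$, where $\Pi''$ contains the factors with $l(k)>l_*$ and $l_*$ is a fixed level chosen below. Then $(\Pi'')^8\le\prod_{l(k)>l_*}\cosh(C_1v_k)$. The right side is the average, over all choices of signs, of
  \[
    \exp\int_0^TH^\top\dd b^\pm,\qquad b^\pm=C_1\sum_{l(k)>l_*}\pm\,2^{15l(k)/32}b_k .
  \]
  Intervals of one level do not overlap, so $\|b^\pm\|_\infty\le C\sum_{l>l_*}2^{-l/32}$. This is at most $c_0$ for a suitable $l_*$ that does not depend on $L$. Now \eqref{eq:Hmoments} gives $\|\Pi''\|_8\le C$. The factor $\Pi'$ is bounded by a fixed polynomial in $H^*$, so $\|\Pi'\|_8\le C$ as well. H\"older's inequality completes the proof.
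\end{proof}

\subsubsection{Fine scales}
Take any $l_2>l_1+L$ and let $\I=\bigcup_{l_1\le l<l_2}\I_l$. For $I\in\I_l$ put $j(I)=l-l_0$. On $\I$ we have $2^{j(I)}\ge L^{3/2}/2$. For a multi-index $\nu=(\nu_I)_{I\in\I}$, call the inclusion-minimal elements of $\{I:\nu_I>0\}$ its \emph{leaves}. Set $|\nu|=\sum_I\nu_I$ and
\[
  \deg\nu=\sum_Ij(I)\nu_I+M\sum_{I\text{ leaf of }\nu}j(I),\qquad \Gamma_n=\sum_{\deg\nu=n}\ \prod_I\frac{(-q_I)^{\nu_I}}{\nu_I!}.
\]
By \eqref{eq:telescope}, $\sum_{n\ge0}\Gamma_n=e^{-(Q_{l_2}-Q_{l_1})}$ with absolute convergence. For $n\le L$, the term $\Gamma_n$ does not depend on $l_2$.

\begin{lemma}\label{lem:fine}
  For large $L$, uniformly in $l_2$ and $n$,
  \[
    \text{\rm(i)}\quad\sum_{\deg\nu=n}(8p+1)^{|\nu|}\le2^{n/M+o(L)},\qquad\qquad
    \text{\rm(ii)}\quad\big\|\Gamma_n\one_{\{X^*\le A\}}\big\|_2\le e^{3T/2}\,2^{-\gamma n}.
  \]
\end{lemma}

\begin{proof}
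  (i) For large $L$ and $j\ge l_1-l_0$ we have $a_j:=\sum_{n\ge1}((8p+1)2^{-j/M})^n\le C2^{-j/M}$. Every interval in the support of $\nu$ contains a leaf, and a leaf lies in at most one interval of each lower level. Summing first over all $\nu$ with a given set of leaves, we obtain
  \begin{align*}
    \sum_\nu(8p+1)^{|\nu|}2^{-\deg\nu/M}&\le\prod_{I\in\I}\Big(1+2^{-j(I)}a_{j(I)}\prod_{j\ge l_1-l_0}(1+a_j)\Big)\\
    &\le\exp\Big(C2^{l_0}\sum_{j\ge l_1-l_0}2^{-j/M}\Big).
  \end{align*}
  The right side is $2^{o(L)}$, because $2^{l_0}<2L$ and $l_1-l_0\to\infty$.

  (ii) \textbf{Step 1: Localization.} Let $\tau=\inf\{t:|X_t|>A\}$ and
  \[
    \tilde X_t=X_{t\wedge\tau}-\sum_{s\le t\wedge\tau}\Delta X_s\one_{\{|\Delta X_s|>2A\}} .
  \]
  On $\{X^*\le A\}$ we have $\tilde X=X$. So it suffices to bound $\|\Gamma_n\|_2$ with $H$ replaced by $h\tilde X-m$, and we make this replacement for the rest of the proof. Then $H^*\le CA$. By \eqref{eq:K} and \eqref{eq:E}, $H$ is the sum of a process with derivative bounded by $CA$ and a square integrable martingale whose predictable quadratic variation has derivative bounded by $CA$.

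  For $I=[t_0,t_1]$ and a bounded complex $\F_{t_1}$-measurable variable $U$, let $[U]_I$ be the least constant $a$ such that a.s.
  \[
    \big|\E_x[U\mid\F_{t_0}]\big|\le a|I|,\qquad\E_x\big[|U|^2\mid\F_{t_0}\big]\le a^2|I| .
  \]
  This is a norm. By the Cauchy--Schwarz inequality,
  \begin{equation}\label{eq:product}
    [wU]_I\le\max\big(\|w\|_\infty,[w]_I\big)\,[U]_I .
  \end{equation}

  \textbf{Step 2: One interval.} Let $I=[t_0,t_1]\in\I$ and $j=j(I)$. From $|I|\le T2^{-j}/L$ and $L\le C2^{2j/3}$ we get
  \begin{equation}\label{eq:scales}
    A|I|\le Cj^22^{-j},\qquad|q_I|\le CA^2|I|\le C2^{-j/4}.
  \end{equation}
  For each of the four functions $f$ occurring in $q_I$ put $Z^f_t=\int_{t_0}^tf\dd H$, so that $\eta(f)=-Z^f_{t_1}$. Apply It\^o's formula to $|Z^f|^2$. By \eqref{eq:squares} the quadratic variation terms cancel, including their jumps, and we are left with
  \[
    q_I=\sum_f\pm\int_{t_0}^{t_1}f(t)\,(Z^f_{t-})^\top\dd H_t .
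  \]
  Here $|f|\le|I|^{1/2}$ and $\E_x[|Z^f_t|^2\mid\F_{t_0}]\le C(A|I|^2+A^2|I|^3)\le CA|I|^2$. So the drift part of each integral has conditional $L^2$-norm at most $CA^{3/2}|I|^{5/2}$. The martingale part has conditional mean zero and conditional second moment at most $CA^2|I|^4$. Therefore
  \begin{equation}\label{eq:qnorm}
    [q_I]_I\le C(A|I|)^{3/2}\le Cj^32^{-3j/2}.
  \end{equation}
  Let $\zeta\in\C$ with $|\zeta|=2^\gamma$, and set $w_I=\exp(-\zeta^jq_I)-1$. By \eqref{eq:scales}, $|\zeta^jq_I|\le C2^{-j/8}$. Hence $|w_I|\le C|\zeta^jq_I|$ and $|w_I+\zeta^jq_I|\le C|\zeta^jq_I|^2$, and \eqref{eq:qnorm} gives $[w_I]_I\le Cj^32^{(\gamma-3/2)j}$. Since $(M+1)\gamma<3/2$, there is a summable sequence $(\delta_j)$, independent of $L$, $l_2$ and $\zeta$, with
  \begin{equation}\label{eq:delta}
    \|w_I\|_\infty+2^{M\gamma j}[w_I]_I+|I|^{1/2}\le\delta_j .
  \end{equation}

  \textbf{Step 3: Recursion over the dyadic tree.} Let $U_I$ be the sum of $\zeta^{\deg\nu}\prod_J(-q_J)^{\nu_J}/\nu_J!$ over all $\nu\ne0$ supported on intervals $J\subset I$. In particular $U_I=0$ for $I\in\I_{l_2}$. Distinguishing whether or not $I$ is a leaf of $\nu$, we find for $I\in\I$ that
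  \begin{equation}\label{eq:recursion}
    U_I=\zeta^{Mj}w_I+(1+w_I)V_I,\qquad V_I=U_{I'}+U_{I''}+U_{I'}U_{I''} .
  \end{equation}
  Suppose $[U_{I'}]_{I'}$ and $[U_{I''}]_{I''}$ are at most $a\le1$, and let $\theta=|I|/2$. Conditioning at the midpoint of $I$ shows that the $\F_{t_0}$-conditional means of $U_{I'}U_{I''}$ and $\overline{U_{I'}}U_{I''}$ have modulus at most $a^2\theta^{3/2}$. In the same way, the conditional second moment of $U_{I'}U_{I''}$ is at most $a^4\theta^2$. It follows that
  \[
    [U_{I'}+U_{I''}]_I\le a(1+\theta^{1/2}),\qquad[U_{I'}U_{I''}]_I\le a^2\theta^{1/2}.
  \]
  Together with \eqref{eq:product}, \eqref{eq:delta} and \eqref{eq:recursion}, this gives $[U_I]_I\le\delta_j+e^{3\delta_j}a$. Let $\bar\delta=\sum_{j\ge l_1-l_0}\delta_j$, and take $L$ so large that $\bar\delta e^{3\bar\delta}\le1$. Induction from level $l_2$ to level $l_1$ then shows that $[U_I]_I\le\bar\delta e^{3\bar\delta}\le1$ for all $I\in\I$.

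  In particular $\E_x[|1+U_I|^2\mid\F_{t_0}]\le1+3|I|$. The entire function $\sum_n\Gamma_n\zeta^n$ equals $\prod_{I\in\I_{l_1}}(1+U_I)$. Successive conditioning therefore gives $\E_x[|\sum_n\Gamma_n\zeta^n|^2]\le e^{3T}$. Averaging over the circle $|\zeta|=2^\gamma$, we obtain $\sum_n2^{2\gamma n}\|\Gamma_n\|_2^2\le e^{3T}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exact} and Proposition~\ref{prop:error}}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
  Set
  \begin{equation}\label{eq:g}
    a_t=h^\top\Big(y_T-y_t-\int_t^Tm_s\dd s\Big),\qquad g_t=a_t+u+ih^\top(b_T-b_t).
  \end{equation}
  By \eqref{eq:centring}, $\|a\|_\Lambda\le\kappa/16$. Equation \eqref{eq:riccati} is \eqref{eq:forced} for this $g$, and
  \[
    \rho_T^x(e_u,y,b)=\E_x\big[e^{\ell_0(g)}\big]\exp\Big(\frac12\int_0^T|m_s|^2\dd s-i\int_0^Tm_s^\top\dd b_s\Big).
  \]
  So Proposition~\ref{prop:transform} with $k=0$ gives the solution and \eqref{eq:rhoFormula}.

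  Put $\Xi=\exp(\ell_0(a)+\frac12\int_0^T|m_s|^2\dd s)$. Lemma~\ref{lem:small}(i), applied to $4a$, shows that $\Xi\in L^4(\P_x)$. With $H$ and $Q$ as in \eqref{eq:HQ},
  \begin{equation}\label{eq:densities}
    \sigma_T^x(G,y)=\E_x\big[G(X)\,\Xi\,e^{-Q}\big],\qquad\rho_T^x(G,y,b)=\E_x\big[G(X)\,\Xi\,e^{i\int_0^TH^\top\dd b}\big].
  \end{equation}
  In particular $|\rho_T^x(e_u,y,b)|\le\E_x[\Xi]=\rho_T^x(1,y,0)$. On the product space, the Riemann sums for $\int_0^TH^\top\dd B$ converge a.s.\ along a subsequence. For almost every path $b$ of $B$, the limit is a version of $\int_0^TH^\top\dd b$. For almost every path of $X$, it is a Wiener integral, and so it is centred Gaussian with variance $2Q$. Hence
  \begin{equation}\label{eq:HS}
    \E^B\big[e^{i\int_0^TH^\top\dd B}\big]=e^{-Q}\quad\P_x\text{-a.s.}
  \end{equation}
  By Fubini's theorem, $\sigma_T^x(G,y)=\E^B[\rho_T^x(G,y,B)]$ for all bounded $G$. The case $G=e_u$ is \eqref{eq:exact}.
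\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:error}]
  By \eqref{eq:densities} and Jensen's inequality, $z:=\sigma_T^x(1,y)/\E_x[\Xi]=\bar\pi(e^{-Q})\ge e^{-\bar q}$. The measure $\bar\pi-z\pi_T^x(\cdot,y)$ is nonnegative and has mass $1-z$, which gives the first bound. By \eqref{eq:HS}, the mean of the $N$ variables $e^{i\int H^\top\dd B^j}$ differs from $e^{-Q}$ by at most $N^{-1/2}$ in $L^2$, conditionally on $X$. Multiplying by $\Xi$ and integrating gives the second bound.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rate}}

\begin{proof}[Proof of (i)]
  We may assume $\varepsilon<1$. Let $S_L=\sum_{n+n'\le L}P_n\Gamma_{n'}$. By Lemmas~\ref{lem:coarse} and~\ref{lem:fine}(ii) and H\"older's inequality,
  \begin{equation}\label{eq:good}
    \big\|(e^{-Q_{l_2}}-S_L)\one_{\{X^*\le A\}}\big\|_{4/3}\le C\sum_{n+n'>L}2^{-\gamma(n+n')}\le CL2^{-\gamma L}.
  \end{equation}
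  Neither $S_L$ nor $C$ depends on $l_2$. By \eqref{eq:telescope} and dominated convergence, \eqref{eq:good} also holds with $Q$ in place of $Q_{l_2}$.

  Each $q_I$ is a linear combination of $4p$ squares $v^2$, with $v$ of the form $\int_0^TH^\top\dd b$. Replace each such square by $(2-2\cos\delta v)/\delta^2$, where $\delta=e^{-A}$. This turns $q_I$ into a trigonometric sum of length $8p+1$, and $S_L$ into a trigonometric sum $S_L^\delta$. By Lemmas~\ref{lem:coarse} and~\ref{lem:fine}(i), $S_L^\delta$ has length at most $2^{L/M+o(L)}$. By construction, its nodes and weights depend only on $L,T,p,\varepsilon$.

  The replacement lies in $[0,v^2]$ and differs from $v^2$ by at most $\delta^2v^4/12$. For $n'\le L$, the sum $\Gamma_{n'}$ consists of at most $e^{CL}$ monomials of degree at most $L$ in the $q_I$. Also $|P_n|\le e^{CL}$ for $n\le L$. Therefore
  \[
    |S_L|\le e^{CL}(1+H^*)^{2L},\qquad|S_L-S_L^\delta|\le\delta^2e^{CL}(1+H^*)^{2L+2}.
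  \]
  By \eqref{eq:Hmoments} we have $\|(1+H^*)^{2L+2}\|_2\le e^{CL\log L}$, and by Lemma~\ref{lem:small}(ii) we have $\P_x(X^*>A)\le Ce^{-cA}$. Consequently
  \[
    \big\|(e^{-Q}-S_L)\one_{\{X^*>A\}}\big\|_{4/3}+\|S_L-S_L^\delta\|_{4/3}\le e^{CL\log L-cL\log^2L}.
  \]
  Together with \eqref{eq:good}, this gives $\|e^{-Q}-S_L^\delta\|_{4/3}\le CL2^{-\gamma L}$.

  Given a large $N$, we can choose $L=(M+o(1))\log_2N$ so that $S_L^\delta$ has length at most $N$. Take its weights and nodes as $c_j$ and $b^j$, adding zero weights if needed. For the finitely many remaining $N$, take all weights equal to zero. By \eqref{eq:densities}, the left side of \eqref{eq:rate} is at most
  \[
    \|\Xi\|_4\,\|e^{-Q}-S_L^\delta\|_{4/3}\le N^{-M\gamma+o(1)}.
  \]
  Since $M\gamma>3/2-\varepsilon$, the claim follows.
\end{proof}

\begin{proof}[Proof of (ii)]
  We use the inequality of Carbery and Wright \cite[Theorem~8]{CW}: there is an absolute constant $C$ such that every real polynomial $P\ne0$ of degree at most two in independent standard Gaussian variables satisfies $\P(|P|\le t\|P\|_2)\le C\sqrt t$ for $t>0$. It extends to $L^2$-limits of such polynomials.

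  Let $\mathcal G$ be generated by the real and imaginary parts of the $N$ integrals, and let $f$ be the $\mathcal G$-measurable density in question. Write $e^\Theta$ for the density in \eqref{eq:sigma}. The centred Gaussian process $X'=X-\E_x[X\mid\mathcal G]$ is independent of $\mathcal G$. Its covariance operator on $L^2[0,T]$ differs from that of $X$ by an operator of rank at most $2N$. By the min-max principle, its eigenvalues satisfy $\lambda_k'\ge\lambda_{k+2N}$, where $\lambda_k=T^2\pi^{-2}(k-\frac12)^{-2}$ are those of $X$.

  Given $\mathcal G$, the variable $\Theta$ is a Gaussian polynomial of degree two. Its component in the second chaos is the centred version of $-\frac12\int_0^T(X'_s)^2\dd s$. Hence
  \[
    \operatorname{Var}(\Theta\mid\mathcal G)\ge\frac12\sum_{k>2N}\lambda_k^2\ge cN^{-3}.
  \]
  Apply the Carbery--Wright inequality conditionally on $\mathcal G$. It gives $c_1\in(0,1)$, depending only on $T$, such that $|\Theta-\log|f||\ge c_1N^{-3/2}$ with probability at least $3/4$. Here $\log0=-\infty$. Choose $c_2>0$ with $\P_x(e^\Theta\ge c_2)\ge3/4$. Then, with probability at least $1/2$,
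  \[
    |e^\Theta-f|\ge\big|e^\Theta-|f|\big|\ge c_2\big(1-e^{-c_1N^{-3/2}}\big)\ge\tfrac12c_1c_2N^{-3/2}.
  \]
  Taking expectations proves the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:moments}}

\begin{proof}[Proof of (i)]
  Theorem~\ref{thm:exact} shows that \eqref{eq:E} is sufficient. For the converse, work under $\P_{x_0}$. Let $\tau$ be the exit time from a closed ball around $x_0$ that lies in the interior of $D$. Choose $T>0$ with $\P_{x_0}(\tau>T)>0$.

  The function $y\mapsto\sigma_T^{x_0}(1,y)$ is convex and finite on the Banach space $\CT$, and it is lower semicontinuous by Fatou's lemma. Hence it is continuous, and so bounded near $0$. Insert $y_t=(1-n(T-t))^+v$ for small $v\in\R^p$ and let $n\to\infty$. Then $\int_0^T(hX)^\top\dd y\to\langle v,hX_T\rangle$ a.s. Since $h$ is injective, Fatou's lemma yields $c_1>0$ with
  \begin{equation}\label{eq:necessary}
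    \E_{x_0}\Big[\exp\Big(c_1|X_T|-\frac12\int_0^T|hX_s|^2\dd s\Big)\Big]<\infty .
  \end{equation}

  For large $n$ let $\mu_n=\mu(n\le|\xi|<n+1)$, and consider the disjoint events
  \[
    E_n=\{T-n^{-2}<\tau\le T,\ n\le|\Delta X_\tau|<n+1\}.
  \]
  Every jump of this size leaves the ball. So \eqref{eq:K} and the compensation formula give $\P_{x_0}(E_n)\ge cn^{-2}\mu_n$. On $E_n$, the differential characteristics after $\tau$ are $O(n)$ as long as $|X-X_\tau|\le1$. Stop the process when this fails, and consider a time interval of length $n^{-2}$ after $\tau$. Given $\F_\tau$, the probability of a jump larger than $1$, the accumulated drift and the variance of the martingale part are then all $O(1/n)$. Hence $|X-X_\tau|\le1$ on $[\tau,T]$ with conditional probability at least $1/2$. In that case $|X_T|\ge n-C$ and $\int_0^T|hX_s|^2\dd s\le C$. Now \eqref{eq:necessary} implies $\sum_ne^{c_1n}n^{-2}\mu_n<\infty$, which gives \eqref{eq:E} for every $\kappa<c_1$.
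\end{proof}

\begin{proof}[Proof of (ii)]
  Let $\tau_r$ be the time of the first jump larger than $r$. Write $K(x,\{|\xi|>r\})=k_0+\langle k,x\rangle$, which is nonnegative on $D$. The process
  \[
    Z_t=\one_{\{\tau_r>t\}}\exp\int_0^t\big(k_0+\langle k,X_s\rangle\big)\dd s
  \]
  is a local martingale. It is bounded on $[0,T\wedge\theta_n]$, where $\theta_n=\inf\{t:|X_t|>n\}$. By Girsanov's theorem, under $Z_{T\wedge\theta_n}\cdot\P_x$ the stopped process has the characteristics of $X$, with $K$ restricted to $\{|\xi|\le r\}$. These have linear growth and bounded jumps, so the inequalities of Doob and Gronwall bound the second moment of its supremum uniformly in $n$. Thus $\E_x[Z_T\one_{\{\theta_n>T\}}]\ge1-C/n^2$, and $\P_x^r=Z_T\cdot\P_x$ is a probability measure.

  Under $\P_x^r$, the process $X$ is a $D$-valued semimartingale on $[0,T]$ with affine characteristics and bounded jumps. Its vector fields are $F^r+k_0$ and $R^r+k$. Define $g$ by \eqref{eq:g} with $m=m^r$. Then
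  \[
    \E_x\big[e^{\ell_0(g)}\one_{\{\tau_r>T\}}\big]=e^{-k_0T}\,\E_x^r\big[e^{\ell_0(g-(T-\cdot)k)}\big].
  \]
  Proposition~\ref{prop:transform} applies under $(\P_x^r)$ to the forcing $g-(T-\cdot)k$. The resulting equation \eqref{eq:forced} is \eqref{eq:riccati} for $R^r$ and $m^r$. So $\psi^r$ exists, and
  \[
    \rho_T^x\big(e_u\one_{\{\tau_r>T\}},y,b\big)=\exp\big(\phi^r(u,b)+\langle\psi_0^r(u,b),x\rangle\big).
  \]
  The case $u=0$, $b=0$ shows that $\Xi\one_{\{\tau_r>T\}}$ is integrable. By \eqref{eq:HS} and Fubini's theorem, the average over $b=B$ is $\sigma_T^x(e_u\one_{\{\tau_r>T\}},y)$. This differs from $\sigma_T^x(e_u,y)$ by at most $\sigma_T^x(\one_{\{\tau_r\le T\}},y)$. If $\sigma_T^x(1,y)<\infty$, the latter tends to $0$ by dominated convergence.
\end{proof}

\section{Illustration: The exact filter of a Wishart process}\label{sec:Wishart}

Let $D$ be the cone of positive semidefinite $k\times k$ matrices, with $\langle u,x\rangle=\tr(ux)$. Let $\Sigma\in D$, $A\in\R^{k\times k}$ and $n\ge k-1$. The corresponding Wishart process \cite{Bru} is the affine diffusion with
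\[
  F(u)=n\tr(\Sigma^2u),\qquad R(u)=2u\Sigma^2u+uA+A^\top u .
\]
For $k=1$ it is a Cox--Ingersoll--Ross process. There are no jumps, so Theorems~\ref{thm:exact} and~\ref{thm:rate}(i) apply to every linear sensor $h$.

Here the Riccati equation reduces to a linear one. Put $z_t=h^\top(y_t-\int_0^tm_s\dd s+iB_t)$, and let $U=U(u)$ and $V=V(u)$ solve the ordinary differential equations
\begin{equation}\label{eq:linear}
  \dot U=2\Sigma^2(V-zU)+AU,\qquad\dot V=z\dot U-A^\top(V-zU),\qquad U_T=\mathrm{Id},\quad V_T=u+z_T .
\end{equation}
To relate them to $\psi=\psi(u,B)$, let $\tilde U$ solve $\frac{\mathrm d}{\mathrm dt}\tilde U=(2\Sigma^2\psi+A)\tilde U$ with $\tilde U_T=\mathrm{Id}$. Since $\psi+z$ has derivative $-R(\psi)$, the pair $(\tilde U,(\psi+z)\tilde U)$ solves \eqref{eq:linear}, and so it equals $(U,V)$. Hence $U_t$ is invertible for all $t$, and $\psi_0=V_0U_0^{-1}$. Liouville's formula gives $\exp\int_0^TF(\psi_s)\dd s=(e^{T\tr A}\det U_0)^{-n/2}$, where the power is continued along $t\mapsto\det U_t$ from $t=T$. Deterministic factors cancel on normalization, and Theorem~\ref{thm:exact} becomes
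\[
  \pi_T^x(e_u,y)=\frac{\E^B\Big[e^{-i\int_0^Tm^\top\dd B}\,(\det U_0(u))^{-n/2}\,\exp\tr\big(xV_0(u)U_0(u)^{-1}\big)\Big]}{\E^B\Big[e^{-i\int_0^Tm^\top\dd B}\,(\det U_0(0))^{-n/2}\,\exp\tr\big(xV_0(0)U_0(0)^{-1}\big)\Big]}.
\]
This holds for every $T>0$, every $y\in\CT$, every centring $m$ and every purely imaginary symmetric matrix $u$, and both integrands are bounded.

\end{document}
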